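# The Tractability Frontier of Combinatorial Contracts: All Substitutes and Complements Is Maximal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman and Yashin asked which reward functions admit efficient optimal contracts. Baldwin, Dütting, Feldman and Schlesinger unified the known tractable classes into one demand type, All Substitutes and Complements (ASC), and conjectured that no broader anonymous demand type has polynomially many critical values. We prove this conjecture and its computational counterpart. Every broader type has $n^{\Omega(\log n)}$ critical values, and finding an optimal contract for it requires $n^{\Omega(\log n)}$ value and demand queries. The same bounds hold for rewards whose demand changes by at most three actions at a time, although the agent's problem is then solvable in polynomial time.

## 1. Introduction

An agent chooses a subset $S$ of a set $E$ of $n$ actions. Costs $c$ are additive, and the reward $f:2^E\to[0,1]$ is monotone with $f(\emptyset)=0$. Under a contract $\alpha\in[0,1]$, the agent picks a set $S_\alpha$ maximizing $\alpha f(S)-c(S)$, breaking ties toward larger $f$. The principal maximizes $(1-\alpha)f(S_\alpha)$. The *critical values* are the points where $f(S_\alpha)$ changes.

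### Demand types

An *exact pair* of a function is a pair $\{S,T\}$ that is its entire set of maximizers. An *exchange* of $f$ is an exact pair of $S\mapsto f(S)-p(S)$ for some $p\in\mathbb R^E$. Its *type* is the unordered pair $\{|S\setminus T|,|T\setminus S|\}$. A pair is

- *nested* if its type is $\{0,k\}$;
- a *swap* if its type is $\{1,1\}$;
- *elementary* if its type is $\{0,1\}$ or $\{1,1\}$.

The vectors $1_S-1_T$ arising from exchanges are the demand vectors of Baldwin and Klemperer [BK].

For a set $\Sigma$ of types, let $\mathcal F(\Sigma)$ consist of the set functions, on all finite ground sets, whose exchanges all have types in $\Sigma$. We call it an *anonymous demand type*. This is the form in which we use the two axioms of [BDFS]: names of actions do not matter (anonymity), and extra coordinates may be redundant (dimensional invariance). **ASC** is the class that allows exactly the nested exchanges and swaps.

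### Previous results

Optimal contracts can be computed in polynomial time for gross substitutes [DEFK], supermodular rewards [DFG, DDPP], and ultra rewards [FY].

All three classes lie in ASC, which has $O(n^2)$ critical values [BDFS]. Hence ASC is tractable given value and best-response oracles [DFG]. When exchanges have bounded size, demand queries can be answered with polynomially many value queries [BDFS]. The authors of [BDFS] conjectured, with supporting evidence, that ASC is maximal: under their two axioms, no broader class has polynomially many critical values.

On the negative side, submodular rewards can have exponentially many critical values [DEFK] and require exponentially many demand queries [DFGR]. Matching-based rewards can have superpolynomially many critical values [DFG]. These results do not restrict the exchange types. To prove the conjecture one must build hard instances from a single prescribed extra type.

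### New results

Call a class *intractable* if its monotone instances satisfy all of the following.

1. They can have $n^{\Omega(\log n)}$ critical values.
2. Every randomized algorithm that finds an optimal contract with probability $2/3$ needs $n^{\Omega(\log n)}$ value and demand queries. This holds even if a demand query returns all maximizers.
3. Under the Exponential Time Hypothesis (ETH), no algorithm finds an optimal contract in time $N^{o(\log N)}$ when $f$ is given by a circuit and $N$ is the input length.

The constants may depend on the class. All our instances use rationals with polynomially many bits.

**Theorem 1 (dichotomy).** Let $\mathcal F$ be an anonymous demand type containing all ultra functions or all supermodular functions. Then either $\mathcal F\subseteq\mathrm{ASC}$ or $\mathcal F$ is intractable. In particular, every anonymous demand type strictly containing ASC is intractable.

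**Theorem 2.** The class of functions whose exchanges all satisfy $|S\triangle T|\le3$ is intractable.

Theorem 2 is sharp. With $2$ in place of $3$, optimal contracts can be found in polynomial time from value queries [BDFS].

**Approach.** We show that every non-ASC function has an exchange of type $\{2,2\}$ or $\{1,b\}$ with $b\ge2$. From any one of these types we build a reward function under which the best response counts through $R$ digits in base $m$, using $m^22^{O(R)}$ actions. A digit is represented by a block of actions. The less significant digits are switched on only near that block, which keeps exchanges at different levels from combining.

The counting is in the spirit of Carstensen's parametric shortest-path bound [C]. Lowering a function near well-separated sets recalls Balcan and Harvey [BH]. Hiding the optimum among equal-revenue contracts follows [DFGR].

## 2. Tools

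Adding an additive function or scaling by a positive constant does not change the exchanges. An exchange of the restriction of $f$ to an interval $[S_0,S_1]$ is an exchange of $f$: put extreme prices on the remaining actions. The demand sets of $f$ are the vertex sets of the cells of a polyhedral subdivision of the cube, and the exchanges are its edges [BK].

**Lemma 3.** Every function outside ASC has an exchange of type $\{2,2\}$ or $\{1,b\}$ with $b\ge2$.

*Proof.* Take a non-ASC exchange $\{S,T\}$ minimizing $|S\triangle T|$. By restricting to an interval, assume $S$ and $T$ partition the ground set. We are done unless $|S|,|T|\ge2$.

Start at a price where $\{S,T\}$ is exact. Raise the price of one element of $S$ and lower that of another at the same rate, until a further set becomes optimal. The utilities of $S,T,\emptyset,S\cup T$ stay fixed. So the edge $ST$ lies in a two-dimensional cell containing neither $\emptyset$ nor $S\cup T$.

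A polygon with $0/1$ vertices is a triangle or a parallelogram. No other pair of vertices has difference $1_S-1_T$, so this cell is a triangle $STU$. By minimality, $SU$ and $TU$ are nested or swaps. If $U$ were nested with one of $S,T$, it would be neither nested with the other nor a swap away from it. Hence both edges are swaps, and the type of $\{S,T\}$ is $\{2,2\}$. ∎

**Reduction of Theorem 1.** The indicator of $S=E$ is both ultra and supermodular, and has an exchange of type $\{0,|E|\}$. So $\mathcal F$ allows all nested types.

Suppose $f\in\mathcal F\setminus\mathrm{ASC}$. Supermodular functions have only nested exchanges, so $f$ violates supermodularity on some two-element interval. This gives a swap. By Lemma 3, it now suffices to prove intractability for ASC plus $\{1,b\}$, for each $b\ge2$, and for ASC plus $\{2,2\}$.

### Laminar concavity

A function is *laminar concave* if it equals $\sum_C\varphi_C(|S\cap C|)$, where the sets $C$ form a laminar family and each $\varphi_C$ is concave. We allow the value $-\infty$, so integer bounds on the counts can be included.

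Write $\operatorname{top}_t(v;S)$ for the sum of the $\min(t,|S|)$ largest weights in $S$. For $v\ge0$ this is laminar concave, since it equals $\int_0^\infty\min(t,|S\cap\{v>y\}|)\,dy$.

We use three standard facts; see [M].

- **(L1)** Let $F$ be laminar concave, let $S,T$ be in its domain, and let $x\in S\setminus T$. Then $F(S')+F(T')\ge F(S)+F(T)$ for $(S',T')=(S-x,T+x)$, or for $(S',T')=(S-x+y,T+x-y)$ with some $y\in T\setminus S$. In particular, exact pairs of $F$ are elementary.
- **(L2)** If $|S|\le|T|$, the second alternative in (L1) is always available.
- **(L3)** Integer bounds on laminar counts define an integral polytope in the cube.

The next lemma lets us insert different functions near different sets.

**Lemma 4 (branching).** Let $C\subseteq C'$, and let $A_1,\dots,A_m\subseteq C$ be disjoint, with union $X$. Let $L\ge2$, $n_0\ge3L$ and $n_1$ be integers. Put
$$\mathcal Q=\{S:|S\cap C|\ge n_0,\ |S\cap C'|\le n_1\},\qquad k_d(S)=|(S\cap C)\setminus A_d|.$$
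Suppose $\Gamma:\mathcal Q\to\mathbb R$ vanishes when all $k_d\ge L$, and that for some constants $M_d>0$,
$$|\Gamma(S)+M_d(L-k_d(S))^2|<M_d/2\quad\text{whenever }k_d(S)<L.$$
Let $\lambda$ be additive, and consider $\lambda+\Gamma$ on $\mathcal Q$.

**(a)** Every exact pair $\{S,T\}$ is elementary, or for some $d$ satisfies $k_d(S),k_d(T)\le L$ and $|k_d(S)-k_d(T)|\le1$.

**(b)** There is an index $d$, determined by $\lambda|_X$, such that every maximizer has $k_e\ge L$ for all $e\ne d$.

*Proof.* We have $k_d+k_e\ge3L$ for $d\ne e$. Thus $\Gamma=0$ when $k_d\in\{L,L+1\}$, while $\Gamma<0$ when $k_d<L$. By (L3):

(∗) If a point of the segment $[1_S,1_T]$ has an integer value $t$ of $k_d$, then some $U\in\mathcal Q$ has $k_d(U)=t$ and a $\lambda$-value at least that of the point.

Let $\mathrm{opt}$ be the maximum of $\lambda+\Gamma$.

(a) First suppose $k_d(S)<L$ for some $d$; the case of $T$ is symmetric. Then $\lambda(S)>\mathrm{opt}$ and $\lambda(T)\ge\mathrm{opt}$. If $k_d(T)>L$, then (∗) with $t=L$ beats the optimum. So $k_d(T)\le L$.

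Suppose the two counts differ by at least $2$. By (L3), write the midpoint of $1_S,1_T$ as a mixture of sets in $\mathcal Q$ whose $k_d$ is the floor or ceiling of the mean. This raises the average of $-M_d(L-k_d)^2$ by at least $M_d$, and changes the average error term by less than $M_d$. This contradicts optimality.

Now suppose all counts of $S$ and $T$ are at least $L$. If $k_d(S)=L=k_e(T)$ with $d\ne e$, then $k_d(T)\ge2L$, and (∗) with $t=L+1$ gives a third maximizer. So for some $d$, both sets have $k_e>L$ for all $e\ne d$. Apply (L1) to $\lambda$ on $\mathcal Q\cap\{k_d\ge L\}$. The resulting sets still have all counts at least $L$, so they are maximizers. Hence the pair is elementary.

(b) Sort $X$ by decreasing $\lambda$, with fixed tie-breaking. Suppose a maximizer has $k_d<L$. By (∗), every maximizer of $\lambda$ alone on $\mathcal Q$ also has $k_d<L$. One of these meets $X$ in an initial segment. This segment has more than $2L$ elements of $A_d$ and fewer than $L$ others. So $A_d$ holds a majority of the first $2L$ elements, which determines $d$. ∎

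## 3. Counters imply intractability

Fix $R\ge2$ and $m=2^R$. Our constructions use $n=2^{\Theta(R)}$ actions in total. Set
$$M=4n^2,\qquad \Lambda=5n^4,\qquad D=4\Lambda(m+1),$$
$$T_1=D^{-10m},\qquad T_{j+1}=T_j^4,\qquad \varepsilon_j=T_j^3 .$$
For $j\le R+2$ these numbers have polynomially many bits.

For $1\le j\le R$, *level* $j$ is a set of actions $E_j=X_j\cup\Phi_j$. The set $X_j$ is a disjoint union of $m$ equal-sized *columns* $A_{j,1},\dots,A_{j,m}$. The set $\Phi_j$ consists of $m$ *fillers* $\phi_{j,1},\dots,\phi_{j,m}$, which will equalize the principal's revenue.

A *node* of depth $j$ is a sequence $\nu=(d_1,\dots,d_j)\in[m]^j$. Nodes of depth $R$ are *leaves*. A set $S$ *follows* $\nu$ if $S\cap X_i=A_{i,d_i}$ for all $i\le j$.

A *counter* comes with numbers $1=\theta_0>\theta_1>\dots>\theta_{m+1}=0$ whose gaps are at least $2\zeta$, where $\zeta\ge D^{-3m}/2$. It also comes with increasing numbers $\gamma_1,\dots,\gamma_m\in[1,D^{3m}]$. Write $\gamma(x)=\gamma_d$ for $x\in A_{j,d}$.

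The input of a counter is a weight vector $w_\nu\in[T_j^2/2,T_j]^{E_j}$ for each $j$ and each node $\nu$ of depth $j-1$. Its output is a function $g=h_1+\dots+h_R$ on the *admissible* sets, and a *realization* $\hat g$. There are two versions.

- In the *plain* version, all sets are admissible and $\hat g=g$.
- In the *padded* version, the admissible sets are those of size at most some $r$, large enough for one column per level and all fillers. We add $r$ dummy actions. On sets of size exactly $r$, $\hat g$ is $g$ applied to the non-dummy part. On all other sets $\hat g=-(2n+2)$.

We require four properties. In (C2) and (C3), $S$ follows a node $\nu$ of depth $j-1$.

- **(C1)** $h_j(S)$ depends only on $S\cap(X_1\cup\dots\cup X_j\cup\Phi_j)$ and satisfies $|h_j(S)|\le3nT_j$. It is computable in polynomial time given access to the weights.
- **(C2)** Let $\theta\in[\theta_d-\zeta,\theta_d]$ and $S\cap X_j\ne A_{j,d}$. Replacing $S\cap X_j$ by $A_{j,d}$ and deleting all deeper actions raises $h_j(S)-(w_\nu+\varepsilon_j\theta\gamma)(S\cap X_j)$ by at least $\varepsilon_j$.
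- **(C3)** Deleting $\phi\in S\cap\Phi_j$ lowers $h_j$ by at most $w_\nu(\phi)$, with equality if $S\cap X_j$ is a column.
- **(C4)** The answer to a value or demand query to $\hat g$ depends on $w_\nu$ for at most one node $\nu$ of depth $R-1$. That node is determined by the query and the weights of shallower nodes.

**Proposition 5.** Suppose that for every $R$ there is a counter whose realization lies in $\mathcal F(\Sigma)$ for all weights, and that $\{0,1\}\in\Sigma$. Then $\mathcal F(\Sigma)$ is intractable.

*Proof.* **Costs and weights.** Put $c(x)=T_j^2\gamma(x)$ on $X_j$. Define the filler costs by
$$c(A_{j,d})+c(\phi_{j,1})+\dots+c(\phi_{j,d})=T_j(1-\theta_d).$$
The choice of scales gives
$$\zeta T_j\le c(\phi_{j,d})\le T_j,\qquad c(X_j)+\sum_{i>j}c(E_i)\le\zeta T_j/2. \tag{1}$$

Let $\tau_{\rm root}=1$. For $\nu$ of depth $j-1$, put
$$\tau_{\nu d}=\tau_\nu-T_j(\theta_1-\theta_d),\qquad I_{\nu d}=[\tau_{\nu d}-\zeta T_j,\ \tau_{\nu d}].$$
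The intervals of siblings are disjoint, and each lies inside the intervals of its non-root ancestors.

Choose any set of *marked* leaves and put $\eta=\zeta T_R/2$. Define
$$w_\nu(x)=(\tau_\nu-T_j\theta_1)\,c(x)\quad(x\in X_j),\qquad w_\nu(\phi_{j,d})=\tau_{\nu d}\,c(\phi_{j,d}).$$
If $\nu d$ is an unmarked leaf, use $\tau_{\nu d}-\eta$ in place of $\tau_{\nu d}$ in the last formula. All these multipliers lie in $[1/2,1]$, so the weights are in the permitted range.

**The best response counts.** Consider the maximizers of $g-\tau c$. If $\tau\in I_{\nu d}$ and a maximizer follows $\nu$, then it follows $\nu d$. Otherwise (C2) gains $\varepsilon_j$, while the deeper levels lose at most $6n\sum_{i>j}T_i<\varepsilon_j$. In particular, for each leaf $\nu$, every maximizer at $\tau_\nu$ follows $\nu$.

**Equal revenue.** Put $J=\tau+c(S)$ and $J^*=1+\sum_jT_j(1-\theta_1)$. We prove two claims.

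(i) If $\nu$ is a marked leaf, some maximizer at $\tau=\tau_\nu$ has $J\ge J^*$.

(ii) If $\tau\in[0,1]$ and a maximizer has $J>J^*-\eta$, then $\tau\in I_\nu$ for a marked leaf $\nu$.

For (i), let $\nu=(d_1,\dots,d_R)$. Every filler $\phi_{j,e}$ with $e\le d_j$ has weight at least $\tau_\nu$ times its cost. By (C1) and (C3), all of them can be added to a maximizer. Then $J\ge\tau_\nu+\sum_jT_j(1-\theta_{d_j})=J^*$.

For (ii), descend the tree. Suppose $S$ follows $\nu=(d_1,\dots,d_{j-1})$, that $\tau\le\tau_\nu$, and that $c(S\cap E_i)\le T_i(1-\theta_{d_i})$ for $i<j$. Let $d$ be the largest index with $\tau\le\tau_{\nu d}$. By (C1) and (C3), $S$ contains no $\phi_{j,e}$ with $e>d$. So by (1),
$$J\le J^*-(\tau_{\nu d}-\tau)+\zeta T_j/2.$$
Hence $\tau\in I_{\nu d}$. Therefore $S$ follows $\nu d$, and the induction continues.

At the resulting leaf $\nu$ we have $J\le J^*-(\tau_\nu-\tau)$, so $\tau>\tau_\nu-\eta$. Moreover $S$ contains $\phi_{R,d_R}$, because that filler costs more than $\eta$. By (C3), the leaf is marked.

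**The contract instance.** In the padded version, add $T_{R+1}$ to the cost of every action, dummies included. For $\tau\in[0,1]$, all maximizers of $\hat g-\tau c$ have size $r$, so this only shifts $J$ and $J^*$ by a common constant. In both versions all costs are now at least $T_{R+1}$, and they sum to less than $1/2$.

Let $\xi=T_{R+2}$. Add one action $z$ of cost $4/(\xi(2+\xi))$. For $z\notin S$ define
$$f(S)=2c(S)+\xi\bigl(\hat g(S)-\hat g(\emptyset)\bigr),\qquad f(S+z)=f(S)+4/\xi .$$
This function is monotone and belongs to $\mathcal F(\Sigma)$. Dividing all rewards and costs by $5/\xi$ puts it in $[0,1]$ without changing the optimal contracts.

Write $1/\alpha=2+\xi\tau$. The agent takes $z$ exactly when $\tau\le1$. Among the other actions, the agent takes a costliest maximizer $S$ of $\hat g-\tau c$. For $\tau\in[0,1]$, the principal's utility before normalization is
$$\frac{1+\xi\tau}{2+\xi\tau}\Bigl(\frac4\xi+f(S)\Bigr)=\frac2\xi+\tau+c(S)+O(n\xi).$$
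For $\tau<0$ it is at most $2/\xi+1/2+O(n\xi)$. For $\tau>1$ it is at most $2$. The error $O(n\xi)$ is far smaller than $\eta$. By (i) and (ii), if some leaf is marked, then every optimal contract has its $\tau$ in the interval of a marked leaf. That leaf can be recovered in polynomial time by descending the tree.

**The three bounds.** The $m^R$ leaves give distinct pieces of the agent's upper envelope. So there are at least $m^R-1=n^{\Omega(\log n)}$ critical values.

Next mark one uniformly random leaf. By (C4), each query inspects the marks below at most one of the $m^{R-1}$ nodes of depth $R-1$. An algorithm making $Q$ queries therefore succeeds with probability $O((Q+1)/m^{R-1})$.

Finally, identify the leaves with the assignments to $R^2$ variables, and mark those satisfying a given 3-CNF formula. By (C1), the instance has a circuit description of length $N=2^{O(R)}$, constructible in time $2^{O(R)}$. An $N^{o(\log N)}$ algorithm would decide satisfiability in time $2^{o(R^2)}$, contradicting ETH. ∎

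## 4. Counters from one-for-$b$ exchanges

Fix $b\ge2$ and put $q=b-1$. We build two plain counters at once.

- The *abrupt* counter uses only nested exchanges, swaps, and type $\{1,b\}$.
- The *gradual* counter, defined for $b=2$, has $|S\triangle T|\le3$ for every exchange.

In each case we call those exchanges *allowed*.

### 4.1 A one-dimensional gadget

Given an integer $h\ge1$, we define functions $\rho_0,\rho_1,\dots$ on the integers $s\ge0$. Each is specified by a cap $\kappa$ and a set $V$. It equals $-q^2$ on $V$ and $\min(s,\kappa)$ elsewhere.

For $k\le h$ take $\kappa=2qh$ and $V=\emptyset$. After that, as long as $\kappa>0$, write $\kappa=z+q$ and perform the following steps. Each single change produces the next function.

1. Insert $z+1,\dots,z+q-1$ into $V$, one at a time in this order.
2. Lower the cap from $z+q$ to $z$.
3. Delete $z+1,\dots,z+q-1$ from $V$, one at a time in this order.

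All later functions are zero. Thus $\rho_k(0)=0$ for all $k$, and $\rho_k\equiv0$ for $k\ge4bh$.

**Lemma 6.** Let $W$ be concave, and finite on an integer interval containing $-1$ and $0$, with $W=-\infty$ outside it. Suppose $s_0$ uniquely maximizes $W(s)+\rho_k(s)$ and $s_1$ uniquely maximizes $W(s-1)+\rho_{k+1}(s)$, over $s\ge0$. Then $s_1\ge s_0$ or $s_1=s_0-q$.

*Proof.* Write $\rho=\rho_k$ and $\rho'=\rho_{k+1}$, and assume $s_1<s_0$. Concavity gives $W(s_1)+W(s_0-1)\ge W(s_0)+W(s_1-1)$. Unique optimality then implies
$$(\rho'-\rho)(s_1)>(\rho'-\rho)(s_0). \tag{2}$$
In particular $\rho'\ne\rho$. We consider each kind of change.

*A point $y$ is inserted.* By (2), $s_0=y$. Put $\rho(-1)=-1$. Then $W(s_1-1)+\rho(s_1-1)<W(y)+y$. For $s_1\ge1$ this is optimality of $y$. For $s_1=0$ it follows from $W(0)<W(y)+y$ by concavity. Since $\rho'(s_1)\le\rho(s_1-1)+1$ and $\rho'(y+1)=y+1$, the point $y+1$ beats $s_1$, a contradiction.

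*A point $y$ is deleted.* By (2), $s_1=y$. We have $\rho'(s_0+1)\ge\rho(s_0)$ and $\rho'(y)=\rho(y-1)$. Since $s_0$ beats $y-1$ in the first problem, $s_0+1$ beats $y$ in the second, a contradiction.

*The cap drops from $\kappa=z+q$ to $z$.* By (2), $s_1<\kappa\le s_0$. If $s_0>\kappa$, then $W$ increases up to $\kappa$, and $\kappa$ beats $s_1$. So $s_0=\kappa$. It follows that $W(s)+s$ increases up to $z$, so $s_1\ge z$.

Suppose $z<s_1<\kappa$. Since $s_1$ beats $\kappa$ in the second problem,
$$W(\kappa-1)-W(s_1-1)<-(q^2+z).$$
The left side is a sum of fewer than $q$ increments, so by concavity the next increment is below $-q$. Hence $W(\kappa)+\kappa<W(s_1-1)-q^2$. Then $s_1-1$ beats $s_0$ in the first problem, a contradiction. Therefore $s_1=z=s_0-q$. ∎

### 4.2 The recursion

A *switch of length $h$* on $Y$ is a function $Z:\mathbb Z_{\ge0}\times2^Y\to\mathbb R$ with two properties.

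- **(S1)** $Z$ is nondecreasing in both arguments, and $Z(u,\cdot)=0$ for $u\ge h$.
- **(S2)** For every finite set $P$ of extra actions, the function $S\mapsto Z(|S\cap P|,S\cap Y)$ has only allowed exchanges.

Give each leaf the zero switch of length $1$ on the empty set. Let $\nu$ have depth $j-1$, and suppose its children have switches $Z_1,\dots,Z_m$ of length $h$ on $Y=\bigcup_{i>j}E_i$. Drop the index $j$ from $X_j,\Phi_j,A_{j,d},\varepsilon_j$. Set
$$L=4bh,\qquad |A_d|=3L+h,\qquad r=4L+h+m,$$
$$\beta_d=D^{m-d},\qquad \sigma_d=4\beta_d,\qquad K=10ML^2\sigma_1,\qquad \psi(k)=-M\bigl((L-k)^+\bigr)^2.$$
Let $\mu=h$ in the abrupt case and $\mu=1$ in the gradual case.

For $S\subseteq P\cup X\cup\Phi\cup Y$ write
$$N=|S\cap(P\cup X)|,\qquad N'=N+|S\cap\Phi|,\qquad s=N-3L,$$
$$l_d=|S\cap A_d|,\qquad k_d=N-l_d,\qquad a_d=|A_d|-l_d.$$
Define
$$\Gamma_d(S)=\begin{cases}\varepsilon\sigma_d\bigl[\psi(k_d)+\rho_{k_d}(s)\bigr]+Z_d(k_d+\mu a_d,\ S\cap Y),&s\ge0,\\[2pt] \varepsilon\sigma_d\,\psi(3L-l_d),&s\le0.\end{cases}$$
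The formulas agree at $s=0$, since then $a_d\ge h$.

Let $v$ equal $T_j$ on $P$, $w_\nu-\varepsilon\beta_d$ on $A_d$, $w_\nu$ on $\Phi$, and $0$ on $Y$. Outside $Y$ we have $\varepsilon K\le v\le T_j$. Put $\Gamma=\sum_d\Gamma_d$ and
$$Z_\nu(|S\cap P|,\,S\setminus P)=\operatorname{top}_r(v;S)-rT_j+\varepsilon K\min(s,0)+\Gamma(S). \tag{3}$$

At most one $\Gamma_d$ is nonzero at any set. Inductively $|Z_d|\le4nT_{j+1}<\varepsilon$, so $|\Gamma|<\varepsilon K/4$ and $|Z_\nu|\le4nT_j$. Since $r=(16b+1)h+m$, the total number of actions is $2^{\Theta(R)}$.

**Lemma 7.** $Z_\nu$ is a switch of length $r$.

*Proof of (S1).* Monotonicity in $Y$ is inherited. If $N'<r$, adding an action outside $Y$ raises $\operatorname{top}_r$ by at least $\varepsilon K$, which exceeds any change in $\Gamma$. If $N'\ge r$, then all $k_d\ge L$ and $s>0$, so only the monotone term $\operatorname{top}_r$ varies. Finally, (3) vanishes when $|S\cap P|\ge r$.

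*Proof of (S2).* Let $\{S,T\}$ be an exchange.

**Step 1: three regions.** We cannot have $N(S)>3L>N(T)$. Moving an element of $(S\setminus T)\cap(P\cup X)$ from $S$ to $T$ would gain at least $\varepsilon K$ in total outside $\Gamma$, and lose less than that in $\Gamma$.

Likewise we cannot have $N'(S)>r>N'(T)$. Move an element $e\in S\setminus T$ outside $Y$. Apart from $\Gamma$, the set $T$ gains at least $v(e)$, while $S$ loses at most $v(e)-\varepsilon K$.

So the two sets lie in a common one of the regions
$$\{N\le3L\},\qquad \{N'\ge r\},\qquad \mathcal Q=\{N\ge3L,\ N'\le r\}.$$
On the first two, (3) is laminar concave and the pair is elementary. On $\mathcal Q$ it is additive plus $\Gamma$, up to a constant. Lemma 4 applies there with $C=P\cup X$, $C'=C\cup\Phi$ and $M_d=\varepsilon\sigma_dM$.

We may therefore assume that for some $d$,
$$k:=k_d(S)\le k_d(T)\le\min(k+1,L).$$
Where $k_d\le L$ and $s\ge0$, the bound $N'\le r$ is automatic and $\Gamma=\Gamma_d$.

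Call $S\cap A_d$ the *own part* of $S$ and $(S\cap C)\setminus A_d$ its *foreign part*. The function $\Gamma_d$ depends on these only through their sizes. If the own parts of $S,T$ are not nested, or their foreign parts are not nested, swapping two such elements preserves the total value. The pair is then that swap. So assume both are nested.

**Step 2: $k\ge h$.** The term $Z_d$ vanishes, and the objective is additive on $\Phi\cup Y$. Unless the pair is elementary, $S$ and $T$ agree there. If $k_d(T)=k$, the pair is nested.

If $k_d(T)=k+1$, let $W(s)$ be the best additive value, net of prices, of an own part of size $3L-k+s$, divided by $\varepsilon\sigma_d$. This function is concave. Lemma 6 gives
$$l_d(T)\ge l_d(S)-1\qquad\text{or}\qquad l_d(T)=l_d(S)-b.$$
So the pair is nested, a swap, or of type $\{1,b\}$.

In the gradual case we must also bound the nested pairs. Here every $\rho_k$ is concave, so pairs with equal $k_d$ are elementary by (L1). Also $\rho_{k+1}(s+1)-\rho_k(s)$ is nonincreasing in $s$. If $k_d(T)=k+1$ and $l_d(T)>l_d(S)$, interchanging the own parts would give new maximizers. Hence $|S\triangle T|\le3$.

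**Step 3: $k<h$.** On sets of $\mathcal Q$ with $k_d\in\{k,k+1\}$ we have $s\le2h$, so $\rho_{k_d}(s)=s$. The function $\psi$ is affine on two points. Up to a constant, the objective on these sets is therefore additive plus $Z_d(k_d+\mu a_d,\cdot)$.

*Case $S\cap T\notin\mathcal Q$.* Then $k_d(T)=k+1$, $l_d(T)<l_d(S)$ and $N(T)=3L$. In particular $a_d(T)>h$.

If $l_d(S)\ge l_d(T)+2$, move an own element from $S$ to $T$. Both sets stay in $\mathcal Q$. The $Z_d$-term of $T$ stays zero, and that of $S$ does not decrease, by (S1). This gives a third maximizer.

Hence $l_d(S)=l_d(T)+1$. Both sets then have $s=0$, where the $Z_d$-term vanishes. Swapping the own and foreign elements in which they differ preserves the total value. So the pair is a swap.

*Case $S\cap T\in\mathcal Q$.* The description of the objective holds on the whole interval $[S\cap T,S\cup T]$.

In the gradual case, complement the coordinates in $A_d$. The objective becomes a restriction of the function in (S2) for $Z_d$, plus an additive function. Complementing preserves distances, so $|S\triangle T|\le3$.

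In the abrupt case, the nonadditive term is $1[a_d=0]\cdot Z_d(k_d,\cdot)$.

- If both sets contain $A_d$, apply (S2) for $Z_d$.
- If neither does, the objective is additive on the interval, and the pair is elementary.
- If exactly one does, (S1) shows that $S\cap T$ and $S\cup T$ have at least the total value of $S$ and $T$. So the pair is nested. ∎

### 4.3 The counter properties

Put $g=Z_{\rm root}(0,\cdot)$. By Lemma 7 it has only allowed exchanges.

Evaluating (3) recursively calls at most one child with first argument below $h$. Say that a set *visits* the nodes on the resulting path. Let $h_j$ be expression (3) at the visited node of depth $j-1$, with the terms $Z_d$ omitted. If there is no such node, put $h_j=0$.

Properties (C1) and (C3) follow directly from (3). A set that follows $\nu$ visits it with first argument $0$.

For (C4), suppose a demanded set visits $\nu$ with first argument $u$. Its part in levels $j,\dots,R$ maximizes $Z_\nu(u,\cdot)-p$. Represent $u$ by $u$ extra actions with very negative prices. By Lemma 4(b), the only child it can visit is determined by $p$ and $w_\nu$, regardless of $u$. So demanded sets can visit only one node of depth $R-1$, determined by $p$ and the shallower weights. The demand set is then the argmax over the sets visiting no other node of that depth, where only that node's weights matter among those of depth $R-1$. Value queries are immediate.

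For (C2), take
$$\theta_d=D^{-3d},\qquad \gamma_d=D^{m+2d}\quad(1\le d\le m),\qquad \zeta=\theta_m/2.$$
Put $\omega_e=\beta_e+\theta\gamma_e$. For $\theta\in[\theta_d-\zeta,\theta_d]$ we have
$$\omega_d\le\sigma_d/2,\qquad \omega_e\ge\Lambda\sigma_d\quad(e\ne d).$$
The second bound comes from $\beta_e$ when $e<d$, and from $\theta\gamma_e$ when $e>d$.

Let $\Gamma^0$ be $\Gamma/\varepsilon$ with the terms $Z_d$ omitted, so $\Gamma^0\le0$. Up to a term independent of $S\cap X$, the quantity in (C2) is at most $\varepsilon H$, where
$$H=K\min(s,0)+\Gamma^0-\sum_e\omega_el_e .$$
Equality holds when $S\cap X$ is a column.

At $A_d$ we have $H\ge-\sigma_d(ML^2+n)\ge-\sigma_d(\Lambda-1)$. Any set meeting another column has $H\le-\Lambda\sigma_d$. Within $A_d$, each added element raises $H$ by at least $1$. The gain comes from $K$ while $s<0$, and equals $\sigma_d-\omega_d$ afterwards. This proves (C2).

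Proposition 5 now proves Theorem 2 and the $\{1,b\}$ cases of Theorem 1.

## 5. A counter from two-for-two exchanges

We build a padded counter. Set
$$L_j=2Rm\cdot8^{R-j}\quad(0\le j\le R),\qquad |A_{j,d}|=3L_j,$$
$$r_R=Rm,\qquad r_{j-1}=r_j+3L_j,\qquad r=r_0.$$
By induction $r_j\le L_j/2$. Also set
$$\theta_d=1-\frac d{m+1},\qquad \zeta=\frac1{2(m+1)},\qquad \gamma_d=D^d,\qquad \sigma_d=2D^{d-1}.$$

Let $E$ include the dummies. For $\nu=(d_1,\dots,d_j)$, put $B_\nu=\bigcup_{i\le j}A_{i,d_i}$. Define weights $v_\nu$ on $E\setminus B_\nu$ as follows:

- $-\varepsilon_j\sigma_{d_j}$ on $X_j\setminus A_{j,d_j}$, if $j\ge1$;
- $w_\nu+\varepsilon_{j+1}\gamma_e(\theta_e+\zeta)$ on $A_{j+1,e}$, and $w_\nu$ on $\Phi_{j+1}$, if $j<R$;
- zero elsewhere.

Let $t_j(k)=\min\bigl(k,(L_j-k)^+\bigr)$. For $U\subseteq E\setminus B_\nu$ of size $k\ge r_j$, define
$$G_\nu(U)=\operatorname{top}_{t_j(k)}(v_\nu;U)-\varepsilon_j\sigma_{d_j}M\bigl((L_j-k)^+\bigr)^2+\sum_dG_{\nu d}(U\setminus A_{j+1,d}). \tag{4}$$
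Omit the middle term at the root and the sum at the leaves.

By induction, the sum vanishes for $k\ge L_j/2$, and all terms vanish for $k\ge L_j$. For $j\ge1$, the first and last terms together have absolute value at most $\varepsilon_j\sigma_{d_j}(L_j+1)<\varepsilon_j\sigma_{d_j}M/2$.

**Lemma 8.** Restrict $G_\nu-p$ to the sets of one size, or of two consecutive sizes. Then every exact pair satisfies $|S\triangle T|\le4$.

*Proof.* We use induction from the leaves. The sizes are either all at least $L_j/2$ or all at most $L_j/2$.

**Sizes at least $L_j/2$.** On each size $k$, the function is $\operatorname{top}_{t_j(k)}(v_\nu;\cdot)-p$ plus a constant. Adding a constant to all weights changes only these constants, so assume $v_\nu\ge0$. Equal-size pairs are swaps by (L1).

Now let $|S|=k$, $|T|=k+1$ and $t=t_j(k)$. Each set is the unique optimum of its size. If $t=0$, they are nested. Otherwise $t_j(k+1)=t-1$. Add an element $*$ of maximum weight, and let $F=\operatorname{top}_t-p$ on the enlarged ground set. Perturb $p$ slightly so that all values of $F$ are distinct.

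Then $S$ is the best $k$-set avoiding $*$, and $T+*$ is the best $(k+2)$-set containing $*$. By (L2) applied to the element $*$, the best $k$-set containing $*$ is $S-x+*$ for some $x$. By (L2) again, the best sets containing $*$ of different sizes are nested. Thus $S-x\subseteq T$, and $|S\triangle T|\le3$.

**Sizes at most $L_j/2$.** On the given sizes, the first two terms of (4) are additive up to a constant. At a leaf, (L1) finishes the proof.

Otherwise apply Lemma 4 with $C=C'=E\setminus B_\nu$ and $L=L_{j+1}$, noting that $r_j\ge3L$. We may assume that for some $d$ both sets have $k_d\le L$, with counts differing by at most one. In that region, the objective is an additive function of the own part $U\cap A_{j+1,d}$, plus a function of the remaining, foreign part. The latter is $G_{\nu d}$ plus an additive function.

If the foreign parts have equal size, interchanging them shows that $S$ and $T$ differ in only one of the two parts. Then (L1) or induction applies.

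If $k_d(T)=k_d(S)+1$, each foreign part is the unique optimum of its size. After a uniform price shift they form an exact pair. By induction and parity, they differ in at most $3$ elements. The own parts are unique optima of their sizes for an additive function, so they are nested, and their sizes differ by at most $2$. A difference of $2$ would mean $|S|=|T|+1$. Moving an own element from $S$ to $T$ would then give new maximizers. So $|S\triangle T|\le4$. ∎

Let $\hat g=G_{\rm root}$ on sets of size $r$, and $\hat g=-(2n+2)$ elsewhere. The dummies are interchangeable, so this also defines $g$.

**Lemma 9.** Every exchange of $\hat g$ is nested, a swap, or of type $\{2,2\}$.

*Proof.* If both sets have size $r$, apply Lemma 8.

A demanded set of any other size minimizes $p$ over all sets, because $\hat g\ge-(2n+2)$ everywhere. If neither set has size $r$, their whole interval is therefore demanded, and the pair is elementary.

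Finally, suppose $|S|=r\ne|T|$ and the sets are not nested. For $x\in S\setminus T$ and $y\in T\setminus S$ we have $p_x\ge0\ge p_y$. Since $|G_{\rm root}|\le1$, comparing $S$ with $S-x+y$ gives $p_x-p_y\le2$. Hence $p(S)-p(T)\le2n$. But the tie requires $p(S)-p(T)\ge2n+1$. ∎

### The counter properties

For $t\le|U|$, the value $\operatorname{top}_t(v;U)$ is the sum of its values for the weights $\max(v,0)$ and $\min(v,0)$. Expand (4) recursively. Let $h_j$ collect the positive-weight terms at depth $j-1$, together with the negative-weight and quadratic terms at depth $j$.

Say that an $r$-set $S$ *visits* $\nu$ of depth $j$ if $|S\setminus B_\nu|<L_j$. The visited nodes form a path, and only they contribute. Since $|S\setminus B_\nu|=r-|S\cap B_\nu|$, property (C1) follows. If $S$ follows $\nu$, then $|S\setminus B_\nu|=r_j\le L_j/2$, so $v_\nu$ acts additively. This gives (C3).

For (C4), suppose a demanded $r$-set visits a child of $\nu$. Then $S\setminus B_\nu$ maximizes, among sets of its size, $G_\nu-p$ plus the additive weights of the ancestors of $\nu$. Those weights vanish on $X_{j+1}$. By Lemma 4(b), the child is determined by $p$ and $w_\nu$. Values of $\hat g$ at other sizes do not depend on the weights. So (C4) follows as in Section 4.3.

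For (C2), let $S$ follow a node of depth $j-1$, and put $\omega_e=\gamma_e(\theta_e+\zeta-\theta)$. For $\theta\in[\theta_d-\zeta,\theta_d]$ we have
$$\omega_d\ge\Lambda\sigma_d,\qquad \omega_e\le\sigma_d/2\quad(e\ne d).$$
Up to a term independent of $S\cap X_j$, the quantity in (C2) is $\varepsilon_jH$. Here $H$ is $\sum_e\omega_e|S\cap A_{j,e}|$ plus the nonpositive depth-$j$ terms divided by $\varepsilon_j$.

- At $A_{j,d}$ we have $H\ge3L_j\omega_d-\sigma_dML_j^2$.
- A set missing an element of $A_{j,d}$ has $H\le(3L_j-1)\omega_d+n\sigma_d/2$, which is smaller by at least $1$.
- For a superset of $A_{j,d}$, each extra element changes $H$ by $\omega_e-\sigma_d\le-1$.

This proves (C2). Lemma 9 and Proposition 5 give the $\{2,2\}$ case and complete the proof of Theorem 1. ∎

## 6. What remains open

Theorem 1 classifies every anonymous demand type containing the ultra or the supermodular functions. It does not classify all types that forbid some nested exchanges. One such case is $\Sigma=\{\{0,1\},\{1,1\},\{1,2\}\}$.

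We also do not know whether $n^{\Theta(\log n)}$ is the true number of critical values for bounded exchanges, or whether demand queries for all of ASC can be answered efficiently from value queries.
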